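\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\hq}{/\!\!/}
\newcommand{\bH}{\overline H}

\title{An elementary proof of homology stability for\\ symmetric diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tillmann's homology stability theorem for diffeomorphism groups that permute $k$ points, disks or connected summands of a manifold. It yields the integral range $*\leq k/2$, the stable splitting and the analogue for mapping class groups. No earlier stability theorem is assumed and no highly connected complex is needed. Instead we order the points of a configuration by their distance from a boundary point, and apply excision and the K\"unneth theorem at the first gap.
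\end{abstract}

\section{Introduction}

The cohomology of the classifying space of a diffeomorphism group consists of the characteristic classes of manifold bundles, and it can rarely be computed. It is therefore useful to know operations on the manifold that leave it unchanged in a range of degrees. Tillmann \cite{T} showed that marking a further point or disk is such an operation. So is connected sum with a fixed manifold, provided the diffeomorphisms are required to permute the summands.

\vskip .1in
{\it Earlier proofs:}

In \cite{T} the classifying spaces are written as bundles whose fibres are configuration spaces with twisted labels, and two theorems about these fibres are quoted. One is the equivariant stable splitting of Manthorpe and Tillmann \cite{MT}. The other, which carries the main difficulty, is their homology stability.

Without labels the latter is due to McDuff \cite{McD} and Segal \cite{S}. A self-contained proof with the range $k/2$ was given by Randal-Williams \cite{RW}. He proves that the complex of injective words is highly connected and uses it to resolve the configuration spaces. He then combines the spectral sequence of the resolution with a Serre spectral sequence for each of its terms, compares the manifold with a punctured one, and finally shows that a secondary map vanishes. Twisted labels are treated in \cite{CP} and \cite{KM}.

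Later approaches to Tillmann's theorem and its variants use a canonical resolution \cite{K}, stability for spaces of submanifolds \cite{P}, or FI-modules together with stability for the symmetric groups \cite{G}. The cellular method of \cite{RW2} takes stability for the braid groups as an input.

\vskip .1in
{\it Main results:}

Let $W$ be a compact connected smooth manifold of dimension $d\geq 2$, and let $\partial_0\subset\partial W$ be a closed $(d-1)$-disk. We write $\diff(W)$ for the group of diffeomorphisms that are the identity near $\partial_0$ and, in a chosen collar, are products near $\partial W$. If $W$ is orientable we orient it and adopt the following convention: \emph{all frames and embedded $d$-disks are positively oriented, and $O(d)$ is to be read as $SO(d)$.}

Choose disjoint embeddings $\phi_1,\dots,\phi_k\colon D^d\to\inte W$. Let $\diff^k(W)\subset \diff(W)$ be the subgroup permuting the centres $\phi_i(0)$, and $\diff_k(W)$ the subgroup permuting the maps $\phi_i$. Given a compact connected $d$-manifold $Q$, form the connected sum $W\sharp_kQ$ at these disks. For a closed subgroup $G\subset O(d)$, let $\Sigma_G\diff(W\sharp_kQ)\subset\diff(W\sharp_kQ)$ consist of the diffeomorphisms that permute the $k$ summands and act on the separating spheres through $\Sigma_k\wr G$. By uniqueness of collars, the precise conventions near these spheres and near $\partial W$ do not affect weak homotopy types.

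A map is \emph{stably split injective} if it has a left inverse in the stable homotopy category after applying $\Sigma^\infty_+$. It is then split injective in homology.

\begin{theorem}[{\cite[Theorems 1.1--1.3]{T}}]\label{three}
The stabilisation maps
\begin{gather*}
B\diff^k(W)\to B\diff^{k+1}(W),\qquad B\diff_k(W)\to B\diff_{k+1}(W),\\
B\Sigma_G\diff(W\sharp_kQ)\to B\Sigma_G\diff(W\sharp_{k+1}Q)
\end{gather*}
are stably split injective and induce isomorphisms on $H_i(-;\mathbb Z)$ for $i\leq k/2$.
\end{theorem}

More generally, for any homomorphism of topological groups $\rho\colon H\to O(d)$ put
$$
\diff^H_k(W)=\{(\psi;\tau;h_1,\dots,h_k)\in\diff(W)\times(\Sigma_k\wr H)\ :\ \psi\circ\phi_i=\phi_{\tau(i)}\circ\rho(h_i)\text{ for all }i\}.
$$

\begin{theorem}[{\cite[Theorem 3.4]{T}}]\label{general}
The stabilisation map $B\diff_k^H(W)\to B\diff^H_{k+1}(W)$ is stably split injective and induces an isomorphism on $H_i(-;\mathbb Z)$ for $i\leq k/2$.
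\end{theorem}

\vskip .1in
{\it Method:}

We keep Tillmann's reduction to configuration spaces and prove directly what is needed about them. List the $n$ points of a configuration by their distance from a point of $\partial W$. The configurations with a gap after the $j$-th point form an open set, which is the \emph{product} of a space of $j$ points in a half-ball and the space of $n-j$ points in $W$. To have no earlier gap is a condition of codimension $j-1$ on the first factor. By induction, the unstable homology of the second factor vanishes below degree $(n-j)/2$. Since
$$
(j-1)+\frac{n-j}{2}\ \geq\ \frac n2\qquad\text{for } j\geq 2,
$$
only $j=1$ contributes below degree $n/2$, and for $j=1$ the product describes a stabilisation map.

For labels in a bundle with connected fibres, which is the case quoted in \cite{T}, this induction involves a single manifold and uses no resolution, spectral sequence or local coefficients. The frame bundle of a non-orientable manifold has disconnected fibres, however. To cover it we add one further step.

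Several ingredients are borrowed. The transfer argument for the splitting is that of Nakaoka \cite{N} and Dold \cite{D}. Ordering points by one coordinate goes back to the cells of Fox and Neuwirth \cite{FoN}, and our filtration is a geometric relative of the bar constructions in \cite{He} and \cite{RW2}. The dimension count in Lemma \ref{meet} is in the spirit of \cite{S}. The plan of showing that a second stabilisation map is both onto and zero on relative homology comes from \cite[\S 6]{RW}, as does the comparison with a punctured manifold in our last step. What we have not found in the literature is the induction over the first gap, which replaces the resolution.

Section 2 contains three lemmata, and the theorems are proved in section 3. Mapping class groups are treated in section 4, and section 5 records two variations.

\section{Preliminary results}

In this section and in section 3.1, $W$ may be any connected smooth manifold of dimension $d\geq2$ with non-empty boundary, compact or not. Let $\pi\colon E\to W$ be a fibre bundle with fibre $F$ and with \emph{path-connected total space}. Homology has integer coefficients.

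\subsection{Configuration spaces and their stable splitting}

For $Z\subset W$ let
$$
C_n(Z)=\{(e_1,\dots,e_n)\in (E|_Z)^n : \pi(e_a)\neq\pi(e_b)\text{ for }a\neq b\}/\Sigma_n .
$$
We regard its elements as subsets of $E$. For $Z$ open in $\inte W$, forgetting the labels makes $C_n(Z)$ a fibre bundle over the unlabelled configuration space. An isotopy that pushes $W$ into its interior lifts to a homotopy of $E$. Hence
\begin{equation}\label{push}
C_n(\inte W)\subset C_n(Z)\subset C_n(W)\ \text{ are homotopy equivalences if } \inte W\subset Z\subset W.
\end{equation}
Fix $p\in\partial W$ and $e_0\in\pi^{-1}(p)$, and put
$$
M=\inte W\cup\{p\},\qquad X_n=C_n(M),\qquad A_n=\{x\in X_n: e_0\in x\}.
$$
Thus $A_0=\emptyset$. For $n\geq1$, adding $e_0$ identifies $C_{n-1}(\inte W)$ with $A_n$, so deleting $e_0$ is a homotopy equivalence $A_n\to X_{n-1}$. The inclusion $A_n\subset X_n$ is our model of the stabilisation map. We write $Y\hq K=EK\times_KY$ for the Borel construction.

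\begin{lemma}\label{split}
Let a topological group $K$ act on the bundle $E\to W$, fixing $e_0$. Then $A_n\hq K\to X_n\hq K$ is stably split injective.
\end{lemma}

\begin{proof}
All maps of spaces below are equivariant, and we omit $\hq K$ from the notation. Recall that a finite covering has a stable transfer, which is natural for pullbacks and additive for disjoint unions \cite{KP}. Let $L_m$ be the cofibre of $\Sigma^\infty_+A_m\to\Sigma^\infty_+X_m$. For $0\leq m\leq n$ consider the covering
$$
\{(x,y)\in X_n\times X_m: y\subset x\}\longrightarrow X_n .
$$
Its transfer, followed by $(x,y)\mapsto y$ and the projection to $L_m$, is a map $t_m\colon\Sigma_+^\infty X_n\to L_m$. We show by induction that $T_n=(t_0,\dots,t_n)\colon \Sigma^\infty_+X_n\to L_0\vee\dots\vee L_n$ is an equivalence. This is clear for $n=0$.

Over $A_n$ the covering is the disjoint union of the parts where $e_0\in y$ and where $e_0\notin y$. The first part maps to $A_m$ and so contributes zero. For $m<n$ the second is the pullback of the corresponding covering of $X_{n-1}$. Thus the restriction of $(t_0,\dots,t_{n-1})$ to $A_n\simeq X_{n-1}$ is the equivalence $T_{n-1}$. This provides the required left inverse. As $t_n$ is the projection to the cofibre, it also shows that $T_n$ is an equivalence.
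\end{proof}

Taking $K$ trivial, we see from the long exact sequence that
\begin{equation}\label{onto}
H_i(X_n)\longrightarrow H_i(X_n,A_n)\ \text{ is onto for all $i$ and $n$.}
\end{equation}

\subsection{Two lemmata concerning distances}

Let $q\neq p$ be a point of $W$. Choose a chart centred at $q$ and not containing $p$, modelled on $\mathbb R^d$ or on a half-space. Let $r\colon W\to[0,1]$ be $\min(|\cdot|,1)$ in the chart and $1$ elsewhere, and put
$$
U=\{w\in\inte W: r(w)<1\}.
$$
Trivialise $E$ over the chart. A configuration $y\in C_j(U)$ can then be multiplied by any scalar in $(0,1]$, keeping its labels in $F$ unchanged.

For $x\in X_n$ let $r_1(x)\leq\dots\leq r_n(x)$ be the values of $r$ at its points, and set $r_{n+1}(x)=1$. In particular $r_1(\emptyset)=1$. These functions are continuous, so the sets
$$
V_j=\{x\in X_n: r_j(x)<r_{j+1}(x)\},\qquad V_{\leq j}=V_1\cup\dots\cup V_j\qquad(1\leq j\leq n)
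$$
are open. Note that $V_{\leq n}$ is the set of configurations with at least one point in $U$.

\begin{lemma}\label{gap}
The map
$$
C_j(U)\times C_{n-j}(M\setminus\{q\})\longrightarrow V_j,\qquad (y,z)\longmapsto \bigl(r_1(z)\cdot y\bigr)\cup z
$$
is a homeomorphism. The image of $(y,z)$ lies in $A_n$ if and only if $z\in A_{n-j}$. For $j\geq 2$, it lies in $V_{\leq j-1}$ if and only if $r$ is not constant on $y$.
\end{lemma}

\begin{proof}
The inverse splits $x$ into the $j$ points nearest to $q$ and the rest, and divides the former by $r_{j+1}(x)>0$. The other two statements can be read off from the formula.
\end{proof}

When $q\in\partial W$ we have $M\setminus\{q\}=M$, so the second factor is $X_{n-j}$ itself.

\begin{lemma}\label{meet}
The map $H_i(V_{\leq n})\to H_i(X_n)$ is onto for $i<n$.
\end{lemma}

\begin{proof}
By \eqref{push}, a class of degree $i$ is carried by a map $g\colon P\to C_n(\inte W)$ from a finite polyhedron of dimension at most $i$. It suffices to deform $g$ into $V_{\leq n}$, and by homotopy lifting we may ignore the labels.

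Triangulate $\inte W$ smoothly. The configurations contained in the $(d-1)$-skeleton form a countable union of submanifolds of codimension at least $n>i$. By general position we may therefore assume that every configuration in $g(P)$ has a point in some open $d$-simplex. As $P$ is compact, there are then finitely many closed disks, lying in distinct open $d$-simplices, such that every configuration in $g(P)$ has a point in one of them. Since $\inte W$ is connected and $d\geq2$, an ambient isotopy shrinks these disks and slides them all into $U$. Apply it to $g$.
\end{proof}

\subsection{Excision and K\"unneth arguments}

We shall work modulo $A_n$ throughout. For open sets $Y'\subset Y\subset X_n$ let $\bH_*(Y,Y')$ be the homology of the quotient of singular chain complexes
$$
S_*(Y)\big/\bigl(S_*(Y')+S_*(Y\cap A_n)\bigr),
$$
and put $\bH_*(Y)=\bH_*(Y,\emptyset)=H_*(Y,Y\cap A_n)$. There is the usual long exact sequence of the pair $(Y,Y')$. Excision for unions of open sets follows by the five lemma from excision in $X_n$ and in $A_n$.

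Suppose that a homeomorphism $Y\cong N\times X_m$ takes $Y'$ to $N'\times X_m$ and $Y\cap A_n$ to $N\times A_m$. By the Eilenberg--Zilber theorem the complex above is then equivalent to $S_*(N,N')\otimes S_*(X_m,A_m)$, so the K\"unneth formula applies. In particular,
\begin{equation}\label{kun}
\begin{gathered}
\text{if $H_*(N,N')$ vanishes below degree $a$ and $\bH_*(X_m)$ below degree $b$,}\\
\text{then $\bH_*(Y,Y')$ vanishes below degree $a+b$.}
\end{gathered}
\end{equation}

\section{Proofs of the main theorems}

\subsection{Homology stability for configuration spaces}

\begin{theorem}\label{conf}
$H_i(X_n,A_n)=0$ for $i<n/2$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $W$ and $E$. For $n=0$ there is nothing to prove. Let $n\geq1$ and $i<n/2$. Apply the constructions of section 2.2 to a point $q\neq p$ in the same component of $\partial W$ as $p$. Such a point exists because $d\geq2$.

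{\it Step 1: $\bH_i(V_1)\to\bH_i(X_n)$ is onto.}

By Lemma \ref{meet} and \eqref{onto}, the map $\bH_i(V_{\leq n})\to\bH_i(X_n)$ is onto. So it suffices to show that
$$
\bH_i(V_{\leq j},V_{\leq j-1})\cong\bH_i(V_j,V_j\cap V_{\leq j-1})
$$
vanishes for $2\leq j\leq n$. By Lemma \ref{gap} the pair on the right is $(C_j(U),N_j)\times X_{n-j}$, where $N_j$ consists of the configurations on which $r$ is not constant.

As $q\notin U$, the function $r$ is a submersion on $U$. In the absence of labels, the complement of $N_j$ is thus a closed submanifold of codimension $j-1$, and $(C_j(U),N_j)$ is $(j-2)$-connected. By homotopy lifting the same is true with labels. Now \eqref{kun} and the induction hypothesis show that our group vanishes for $i<(j-1)+(n-j)/2$. This bound is at least $n/2$.

{\it Step 2: the contribution of $V_1$.}

We have $V_1\cong (U\times F)\times X_{n-1}$, and by induction $\bH_*(X_{n-1})$ vanishes below degree $i$. Hence
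$$
\bH_i(V_1)\cong H_0(F)\otimes\bH_i(X_{n-1}).
$$
Fix $w\in U$ with $r(w)=1/2$. By Step 1, the group $\bH_i(X_n)$ is generated by the images of $\bH_i(X_{n-1})$ under the maps
$$
\lambda_f\colon(X_{n-1},A_{n-1})\longrightarrow(X_n,A_n),\qquad z\longmapsto z\cup\{(r_1(z)\,w,f)\}\qquad(f\in F).
$$
Choose $f_0\in F$ such that $(q,f_0)$ is joined to $e_0$ by a path in $E|_{\partial W}$. For $z\in C_{n-1}(\inte W)$, move the new point of $\lambda_{f_0}(z)$ radially to $(q,f_0)$ and then along this path. It never meets $z$, so this is a homotopy in $C_n(W)$, and it ends in $A_n$. By \eqref{push}, the composite
$$
H_i(X_{n-1})\longrightarrow\bH_i(X_{n-1})\xrightarrow{\ \lambda_{f_0}\ }\bH_i(X_n)
$$
is therefore zero. The first map is onto by \eqref{onto}, so $\lambda_{f_0}$ is zero on $\bH_i$.

If $F$ is path-connected, every $\lambda_f$ is homotopic to $\lambda_{f_0}$ and the proof is complete.

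{\it Step 3: disconnected fibres.}

It remains to see that in general the image of $\lambda_f$ on $\bH_i$ is independent of $f$. Put $X'_m=C_m(M\setminus\{w\})$. Since $d\geq2$, the restriction of $E$ to $W\setminus\{w\}$ is path-connected, so the induction hypothesis applies to $X'_m$ for $m<n$.

We first claim that $\bH_i(X'_{n-1})\to\bH_i(X_{n-1})$ is injective. This is trivial for $n=1$. For $n\geq2$ apply Lemma \ref{gap} with $j=1$ to a ball $U'$ centred at $w$. It gives an open set $Y\cong(U'\times F)\times X'_{n-2}$ of $X_{n-1}$ with
$$
Y\cup X'_{n-1}=X_{n-1},\qquad Y\cap X'_{n-1}\cong\bigl((U'\setminus\{w\})\times F\bigr)\times X'_{n-2}.
$$
By excision and \eqref{kun}, $\bH_*(X_{n-1},X'_{n-1})$ vanishes below degree $d+(n-2)/2$. This includes degree $i+1$, which proves the claim.

Let $s\colon X_{n-1}\to X'_{n-1}$ move each point of $U$ radially from distance $r$ to distance $(1+r)/2$. As a self-map of the pair $(X_{n-1},A_{n-1})$ it is homotopic to the identity. By the claim, $s\colon \bH_i(X_{n-1})\to\bH_i(X'_{n-1})$ is therefore onto. Moreover $\lambda_f\simeq\lambda_f\circ s$, and increasing the scalar $r_1(s(z))$ to $1$ deforms the latter to $z\mapsto s(z)\cup\{(w,f)\}$. So $\lambda_f$ has the same image on $\bH_i$ as
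\begin{equation}\label{add}
X'_{n-1}\longrightarrow X_n,\qquad z\longmapsto z\cup\{(w,f)\}.
\end{equation}
Finally consider the space of all $(e,z)\in E|_{\inte W}\times X_{n-1}$ with $\pi(e)\notin\pi(z)$, and its subspace where $z\in A_{n-1}$. Together they form a locally trivial bundle of pairs over the path-connected space $E|_{\inte W}$. All its fibres thus have the same image in the homology of the total pair. The map \eqref{add} is the restriction of $(e,z)\mapsto z\cup\{e\}$ to the fibre over $(w,f)$, so its image on $\bH_i$ is independent of $f$.
\end{proof}

\subsection{The stabilisation maps}

From now on $W$ is as in the introduction. We recall the maps of \cite{T}. Let $W^+=W\cup(\partial W\times[0,1])$, with boundary disk $\partial_0\times\{1\}$, and extend each $\psi\in\diff(W)$ by $\psi|_{\partial W}\times 1$ to $\psi^+\in\diff(W^+)$. Stretching the collar gives diffeomorphisms $W\cong W\cup(\partial W\times[0,t])$ for $0\leq t\leq 1$. They identify $W^+$ with $W$, and conjugating by them shows that $\psi\mapsto\psi^+$ is a homotopy equivalence.

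Place a further disk $\phi_{k+1}$ in $\partial_0\times(0,1)$, where every $\psi^+$ is the identity. The stabilisation map is induced by
$$
\sigma\colon\diff^H_k(W)\longrightarrow\diff^H_{k+1}(W^+),\qquad(\psi;\tau;h_1,\dots,h_k)\longmapsto(\psi^+;\tau;h_1,\dots,h_k,1).
$$
The maps of Theorem \ref{three} are defined by the same extension.

\subsection{Proof of Theorem \ref{general}}

Let $\Fr\to W$ be the frame bundle. By our orientation convention its total space is connected. Let $\emb_k$ be the space of $k$-tuples of disjoint embeddings $D^d\to\inte W$, and $\Fr_k$ the space of $k$-tuples of frames at distinct interior points. We use two classical facts; see \cite{Pal}, \cite{C} and \cite[Chapter 8]{Hi}.
\begin{itemize}
\item[(a)] (Disk theorem and isotopy extension.) The compactly supported diffeomorphisms of $\inte W$ act transitively on $\emb_k$, and the orbit maps have local sections. The same holds with points in place of disks.
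\item[(b)] (Uniqueness of tubular neighbourhoods.) Taking derivatives at the centres is a weak equivalence $\emb_k\to\Fr_k$.
\end{itemize}
We take labels in $E=\Fr\times_HEH$, where $H$ acts on frames through $\rho$. This is a fibre bundle over $W$ with path-connected total space, and $\diff(W)$ acts on it by derivatives.

The group $K_k=\diff(W)\times(\Sigma_k\wr H)$ acts on $\emb_k$ by composition on the two sides, and $\diff_k^H(W)$ is by definition the stabiliser of $(\phi_1,\dots,\phi_k)$. Consider the maps
\begin{equation}\label{zig}
B\diff^H_k(W)\longrightarrow\emb_k\hq K_k\longleftarrow(\emb_k\times EH^k)\hq K_k\longrightarrow C_k(\inte W)\hq\diff(W).
\end{equation}
The first is a weak equivalence by (a), and the second because $EH$ is contractible. So is the third, by (b) and because $\Fr_k\times EH^k\to C_k(\inte W)$ is a principal $\Sigma_k\wr H$-bundle.

All three maps commute with passing to $W^+$ and adjoining $\phi_{k+1}$ and a base point of $EH$. By section 3.2 we may then replace $\diff(W^+)$ by $\diff(W)$. This identifies $B\sigma$ with the map
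$$
C_k(\inte W)\hq\diff(W)\longrightarrow C_{k+1}(\inte W^+)\hq\diff(W)
$$
that adds a fixed labelled point over $\partial_0\times(0,1)$. The group $\diff(W)$ acts trivially on the labelled points over $\partial_0\times[0,1]$. We can therefore slide the new point equivariantly to some $e_0$ over a point $p\in\partial_0$. The inclusion $X_{k+1}\subset C_{k+1}(\inte W^+)$ is equivariant, and it is a homotopy equivalence as in \eqref{push}. Thus $B\sigma$ is weakly equivalent to the inclusion
\begin{equation}\label{model}
A_{k+1}\hq\diff(W)\ \subset\ X_{k+1}\hq\diff(W).
\end{equation}

This inclusion is stably split injective by Lemma \ref{split}. It is a pair of bundles over $B\diff(W)$ with fibre $(X_{k+1},A_{k+1})$, and by Theorem \ref{conf} the homology of this fibre vanishes in degrees $i\leq k/2$. By the Serre spectral sequence, so does the homology of the pair \eqref{model}. Hence $B\sigma$ is also onto on $H_i$ for $i\leq k/2$. \qed

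\subsection{Proof of Theorem \ref{three}}

For trivial $H$ we have $\diff_k^H(W)=\diff_k(W)$.

For connected sums, let $\chi\colon D^d\to Q$ be the disk at which the sum is formed. Let $H$ be the group of diffeomorphisms $h$ of $Q$ with $h\circ\chi=\chi\circ g$ for some $g\in G$, and put $\rho(h)=g$. The equations defining $\diff_k^H(W)$ say that $\psi$ and $h_1,\dots,h_k$ fit together along the separating spheres. So this group is $\Sigma_G\diff(W\sharp_kQ)$. In both cases Theorem \ref{general} applies.

For marked points take $E=W$. Then (a) gives $B\diff^k(W)\simeq C_k(\inte W)\hq\diff(W)$ directly, and the argument following \eqref{zig} is unchanged. \qed

\section{Mapping class groups}

The analogue for mapping class groups also follows from Theorem \ref{conf}. For marked points it was proved by Hatcher and Wahl \cite{HW}. In dimensions $d\geq3$ our deduction follows \cite{T}.

\begin{theorem}[{\cite[Theorems 5.1--5.3]{T}}]
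Let $\Gamma_k$ be the group of path components of one of the groups in Theorems \ref{three} and \ref{general}. Then $B\Gamma_k\to B\Gamma_{k+1}$ is stably split injective and induces an isomorphism on $H_i(-;\mathbb Z)$ for $i\leq k/2$.
\end{theorem}

\begin{proof}
Let $B\Pi(Y)$ denote the classifying space of the fundamental groupoid of $Y$. The map in question is obtained by applying $B\Pi$ to \eqref{model}. This functor preserves weak equivalences, disjoint unions, finite coverings and pullbacks of coverings. So the proof of Lemma \ref{split} applies and gives the splitting.

The group $\diff(W)$ fixes any configuration in $C_k(W)\simeq X_k$ lying over $\partial_0$. Hence the bundle $C_k(W)\hq\diff(W)\to B\diff(W)$ has a section, and there are exact sequences
$$
1\longrightarrow\pi_1X_k\longrightarrow\Gamma_k\longrightarrow\pi_0\diff(W)\longrightarrow1
$$
compatible with stabilisation. By the relative Hochschild--Serre spectral sequence it suffices to show that the relative homology of $B\pi_1X_k\to B\pi_1X_{k+1}$ vanishes in degrees $i\leq k/2$. We do so by modelling this map on other configuration spaces.

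Suppose that $d\geq3$. The diagonals in $W^k$ have codimension $d$, so the inclusion of the ordered configuration space in $E^k$ is $(d-1)$-connected. Therefore
$$
\pi_1X_k=\pi_1(E^k\hq\Sigma_k)=\Sigma_k\wr\pi_1E,
$$
and stabilisation is the standard inclusion. For the same reason, the configuration space of the trivial bundle over $D^N$ with fibre $B\pi_1E$ has an $(N-1)$-connected map to $B(\Sigma_k\wr\pi_1E)$, compatible with stabilisation. Apply Theorem \ref{conf} to this bundle with $N$ large.

Suppose that $d=2$. Then $W$ deformation retracts to a wedge of circles, so $E\cong\widetilde W\times_{\pi_1W}F$ for some action of the free group $\pi_1W$ on $F$. Use the equivariant maps $F\leftarrow|\operatorname{Sing}F|\to B\Pi(F)$ to replace the fibre by $B\Pi(F)$. Both maps are $2$-connected, so the groups $\pi_1X_k$ do not change. The unlabelled configuration spaces of $\inte W$ are aspherical \cite{FaN}, and so are the components of the new fibre. Hence the new space $X_k$ is a model for $B\pi_1X_k$, and Theorem \ref{conf} applies to it.
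\end{proof}

\section{Variations}

\subsection{Other homology theories}
In each of our theorems the cofibre of the stabilisation map splits off stably and has no homology in degrees $i\leq k/2$. By the Hurewicz theorem its stable homotopy groups vanish in that range too. The theorems therefore hold for every connective homology theory, and in particular for all constant coefficients.

\subsection{Other boundary conditions}
Fact (a) involves only diffeomorphisms supported in the interior. The proofs are thus unchanged if the diffeomorphisms are required to be the identity near a larger closed subset of $\partial W$, for instance near all of it.

\begin{thebibliography}{RW24}

\bibitem[CP]{CP} F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. 20 (2015), 753--805.

\bibitem[Ce]{C} J.~Cerf, \emph{Topologie de certains espaces de plongements}, Bull. Soc. Math. France 89 (1961), 227--380.

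\bibitem[Do]{D} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. 75 (1962), 8--16.

\bibitem[FaN]{FaN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962), 111--118.

\bibitem[FoN]{FoN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. 10 (1962), 119--126.

\bibitem[Gu]{G} N.~Gu\`es, \emph{Periodicity in the homology of moduli spaces of disconnected submanifolds}, arXiv:2512.11637.

\bibitem[HW]{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. 155 (2010), 205--269.

\bibitem[He]{He} R.~Hepworth, \emph{On the edge of the stable range}, Math. Ann. 377 (2020), 123--181.

\bibitem[Hi]{Hi} M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[KP]{KP} D.~S.~Kahn and S.~B.~Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972), 981--987.

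\bibitem[Kr]{K} M.~Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. 23 (2019), 2397--2474.

\bibitem[KM]{KM} A.~Kupers and J.~Miller, \emph{$E_n$-cell attachments and a local-to-global principle for homological stability}, Math. Ann. 370 (2018), 209--269.

\bibitem[MT]{MT} R.~Manthorpe and U.~Tillmann, \emph{Tubular configurations: equivariant scanning and splitting}, J. London Math. Soc. 90 (2014), 940--962.

\bibitem[McD]{McD} D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975), 91--107.

\bibitem[Na]{N} M.~Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960), 16--42.

\bibitem[Pa60]{Pal} R.~S.~Palais, \emph{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. 34 (1960), 305--312.

\bibitem[Pa18]{P} M.~Palmer, \emph{Stability for moduli spaces of manifolds with conical singularities}, arXiv:1807.07558.

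\bibitem[RW13]{RW} O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. 64 (2013), 303--326; section numbers refer to arXiv:1105.5257.

\bibitem[RW24]{RW2} O.~Randal-Williams, \emph{Classical homological stability from the point of view of cells}, Algebr. Geom. Topol. 24 (2024), 1691--1712.

\bibitem[Se]{S} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979), 39--72.

\bibitem[Ti]{T} U.~Tillmann, \emph{Homology stability for symmetric diffeomorphism and mapping class groups}, Math. Proc. Cambridge Philos. Soc. 160 (2016), 121--139; arXiv:1510.07564.

\end{thebibliography}

\end{document}
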